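\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ce}{\mathcal E}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\fm}{\mathfrak M}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp multiplier theorem for nonlocal operators]{The sharp H\"ormander multiplier theorem for nonlocal Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many derivatives are needed in H\"ormander's spectral multiplier theorem for the class of symmetric elliptic nonlocal operators of order $\alpha$ on $\R^d$. Singular jump kernels and potentials of Hardy type are allowed. The threshold is an explicit piecewise linear function of $d|1/p-1/2|$ which grows exponentially. For instance, it equals $2^{d/(2\alpha)}-1$ at $p=1$ if $\alpha\le1$ and $d/(2\alpha)$ is an integer. More generally, we find the optimal exponent in Hebisch's theorem on slowly decaying heat kernels and remove its H\"older assumption. As an application, every symmetric convolution semigroup with a doubling return probability satisfies a H\"ormander theorem, without any off-diagonal hypothesis.
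\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Setting}
Let $d\in\N$ and $0<\alpha<2$. Let $J(x,dy)$ be a measurable family of Borel measures on $\R^d$ such that $J(x,dy)\,dx$ is symmetric, and put
\[
\ce(u):=\frac12\iint|u(x)-u(y)|^2\,J(x,dy)\,dx .
\]
We assume that there is $\Lambda>0$ such that, for all $x\in\R^d$, $r>0$, and $u\in L^2(\R^d)$,
\begin{equation}\label{eq:J}
J(x,\{y:|x-y|\ge r\})\le\Lambda r^{-\alpha},\qquad
\ce(u)\ge\Lambda^{-1}\|(-\Delta)^{\alpha/4}u\|_2^2 .
\end{equation}
Then $\ce$ is a Dirichlet form on $\{u\in L^2:\ce(u)<\infty\}$. We write $\cl_\alpha$ for the class of the associated self-adjoint operators $L$. Conditions like \eqref{eq:J} are the nonlocal counterpart of uniform ellipticity with measurable coefficients, see \cite{DK}. We study the form sum
\begin{equation}\label{eq:H}
H=L+V,\qquad V\in L^1_{\rm loc}(\R^d;\R),\qquad \int V_-|u|^2\le\beta\,\ce(u),\qquad 0\le\beta<1 .
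\end{equation}
The subcritical Hardy operators $(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$ are of this form. So is the Hamiltonian of a massless relativistic atom,
\[
\sum_{j=1}^N\Big(\sqrt{-\Delta_{x_j}}-\frac{\kappa}{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\quad\text{in }L^2(\R^{3N}),\qquad\kappa<\frac2\pi .
\]
For $N\ge2$ its jump kernel is singular, and the free heat kernel decays only like $|x|^{-4}$ in some directions. Thus, in general, there is no integrable radial majorant of the heat kernel.

\subsection{Main results}
Fix $\psi\in C_c^\infty((1/2,2))$ with $\sum_{k\in\Z}\psi(2^k\lambda)=1$ for $\lambda>0$. We measure multipliers $F:[0,\infty)\to\C$ in the scale-invariant H\"older norm
\[
\fm_s(F):=|F(0)|+\sup_{t>0}\|\psi F(t\,\cdot)\|_{C^s(\R)},\qquad s>0 .
\]
For $\gamma>0$ and $\sigma\ge0$, let
\begin{equation}\label{eq:S}
\gamma_0:=\min\{1,\gamma\},\qquad
S_\gamma(\sigma):=\max_{k\in\N_0}\,2^k\Big(1+\frac{\sigma-k\gamma}{\gamma_0}\Big)-1 .
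\end{equation}
This function is continuous in $(\gamma,\sigma)$, and convex and piecewise linear in $\sigma$. It equals $\sigma/\gamma_0$ precisely when $\sigma\le2\gamma-\gamma_0$. If $\gamma\le1$, it interpolates linearly between the values $2^{\sigma/\gamma}-1$ at the points $\sigma\in\gamma\N_0$.

\begin{theorem}\label{thm:main}
Let $d\in\N$ and $0<\alpha<2$.

{\rm(a)} Let $L\in\cl_\alpha$ and let $H$ be as in \eqref{eq:H}. If $|\frac1p-\frac12|<\frac12\sqrt{1-\beta}$ and $s>S_\alpha(d|\frac1p-\frac12|)$, then
\begin{equation}\label{eq:strong}
\|F(H)\|_{L^p\to L^p}\le C\,\fm_s(F)
\end{equation}
with $C$ independent of $F$. If $V\ge0$ and $s>S_\alpha(d/2)$, then also
\begin{equation}\label{eq:weak}
\|F(H)\|_{L^1\to L^{1,\infty}}\le C\,\fm_s(F).
\end{equation}

{\rm(b)} There is one operator $H=L\in\cl_\alpha$ for which \eqref{eq:strong} fails whenever $1<p<\infty$ and $s<S_\alpha(d|\frac1p-\frac12|)$, and \eqref{eq:weak} fails whenever $s<S_\alpha(d/2)$.
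\end{theorem}

For $\alpha=1$ and $d=2,4,6,20$, the threshold in \eqref{eq:weak} is $1,3,7,1023$, whereas the classical value $d/2$ is $1,2,3,10$.

The upper bound comes from a general result. Let $(X,\rho)$ be a metric space with a Borel measure $\mu$. Suppose that the volumes $v(x,r):=\mu(B(x,r))$ of open balls are positive and finite, and that
\begin{equation}\label{eq:doubling}
v(x,Rr)\le CR^Dv(x,r),\qquad x\in X,\ r>0,\ R\ge1 .
\end{equation}

\begin{theorem}\label{thm:general}
Let $H\ge0$ be self-adjoint in $L^2(X)$ and let $\alpha,\gamma>0$. Assume that $e^{-tH}$ has a kernel $k_t$ such that, for all $t>0$, $R\ge0$, and almost every $y$,
\begin{equation}\label{eq:hk}
\int_X|k_t(x,y)|^2\,d\mu(x)\le\frac{C}{v(y,t^{1/\alpha})},\quad
\int_{\rho(x,y)\ge Rt^{1/\alpha}}|k_t(x,y)|\,d\mu(x)\le\frac{C}{(1+R)^{\gamma}} .
\end{equation}
Then \eqref{eq:weak} holds for $s>S_\gamma(D/2)$. If, in addition, $|k_t|$ is dominated by the kernel of a symmetric sub-Markovian semigroup, then \eqref{eq:strong} holds for $1<p<\infty$ and $s>S_\gamma(D|\frac1p-\frac12|)$. For every $D\in\N$ and $\gamma>0$, neither threshold can be lowered.
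\end{theorem}

When the heat kernel is constant on the diagonal, a suitable metric can be built from the semigroup. This gives a theorem without geometric hypotheses.

\begin{theorem}\label{thm:return}
Let $e^{-tH}$ be a symmetric Markov semigroup on a $\sigma$-finite measure space. Assume that it has symmetric probability densities $p_t(x,y)$ which satisfy the Chapman--Kolmogorov equation everywhere. Suppose that $\Theta(t):=p_t(x,x)$ is finite and independent of $x$, and that, for some $n>0$,
\begin{equation}\label{eq:Theta}
\Theta(t)\le C(T/t)^{n/2}\,\Theta(T),\qquad0<t\le T .
\end{equation}
Then \eqref{eq:weak} holds for $s>S_2(n/2)$, and \eqref{eq:strong} holds for $1<p<\infty$ and $s>S_2(n|\frac1p-\frac12|)$.
\end{theorem}

The diagonal is automatically constant for convolution semigroups. Thus, Theorem~\ref{thm:return} covers all symmetric stable semigroups with bounded densities on homogeneous groups, however singular their L\'evy measure is. It also covers all symmetric continuous-time random walks on countable groups with $\Theta(t)\sim(1+t)^{-n/2}$. Since $S_2(\sigma)=\sigma$ for $\sigma\le3$, the threshold for $n\le6$ is $n|\frac1p-\frac12|$, which is optimal for Brownian motion in $\R^n$.

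Let us also say what is not proved here. We do not treat $s$ equal to the threshold, and we do not know the optimal threshold in Theorem~\ref{thm:return} when $n|\frac1p-\frac12|>3$. Optimality in Theorems~\ref{thm:main} and~\ref{thm:general} refers to the whole class, and individual operators may need fewer derivatives. Finally, we do not claim that the range of $p$ in Theorem~\ref{thm:main} is optimal when $\beta>0$. For the Hardy operator itself our method does reach the optimal range, including critical coupling; see Remark~\ref{rem:hardy}.

\subsection{Earlier results}
H\"ormander's theorem \cite{Ho} was extended to sub-Laplacians in \cite{Ch,MM} and to finitely supported random walks on groups of polynomial growth in \cite{Al}. Under Gaussian or generalized Gaussian bounds on a doubling space, $s>D|\frac1p-\frac12|$ suffices in the H\"older scale \cite{DOS,KU}. This is the value of $S_\gamma$ for large $\gamma$.

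The closest predecessor of Theorem~\ref{thm:general} is due to Hebisch \cite{He}; see \cite[Theorem~3.1]{M21} for the statement on $\R^d$. He assumed the first bound in \eqref{eq:hk}, a finite moment of order $\gamma$, and a H\"older estimate for $y\mapsto k_t(\cdot,y)\in L^1$. He obtained weak type $(1,1)$ for multipliers with
\[
s>2^{\lfloor d/(2\gamma)\rfloor}\Big(\frac d2\Big(1+\frac1\gamma\Big)+1\Big)+\frac12
\]
derivatives in $L^2$. By Sobolev embedding, Theorem~\ref{thm:general} contains this statement. Merz \cite{M21} verified the H\"older estimate for repulsive Hardy potentials. Chen, Ouhabaz, Sikora, and Yan \cite{COSY} treated off-diagonal decay of sufficiently high polynomial order. For $(-\Delta)^{\alpha/2}+V$, their theorem requires $d=1$ and $\alpha>1$.

Our starting point is the recent paper of Merz \cite{M26}. It proves a multiplier theorem for $(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$ in the optimal range of $p$, with more than $\lceil1+2(d+\alpha)/\min\{1,\alpha\}\rceil+5$ derivatives in $L^2$. That paper leaves open the optimal smoothness and anticipates extensions to other slowly decaying heat kernels. Its proof uses a quantitative Jaffard lemma and therefore needs pointwise decay of order greater than $d$. For $d=3$, $\alpha=1$, and subcritical coupling, Xiong, Yao, and Zhang \cite{XYZ} have since reduced the problem to the free case by an explicit intertwining operator.

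Since the exponent in \cite{M26} is linear in $d$, one might take the exponential factor in Hebisch's theorem for an artifact. Theorem~\ref{thm:main}(b) shows that it is not, even for Markov generators whose form is comparable to that of $(-\Delta)^{\alpha/2}$. In connection with Theorem~\ref{thm:return} we also mention \cite{GJP}, where doubling is combined with Gaussian-type and maximal hypotheses to treat Fourier multipliers on group von Neumann algebras.

\subsection{Ingredients in the proof}
The main step is an $L^p$ bound for functions of $K=e^{-H}$ with frequencies at most $\tau$. Put $\sigma=D(\frac1p-\frac12)$. In time $\tau$, jumps shorter than $R\approx\tau^{1/\gamma_0}$ move a wave by about $R$; compare the light cones in \cite{Tr}. Passing from $L^2$ to $L^p$ on a ball of radius $R$ costs $R^\sigma$.

We expand in the longer jumps. A term whose longest jump has length $R^a$ can be bounded in two ways. We may estimate it as a whole in $L^2$, at the cost $R^{a\sigma}$. Or we may cut it at that jump and estimate the two remaining pieces separately in $L^p$. Optimizing these choices is an extremal problem for binary trees. The worst case is a balanced tree with $2^k$ leaves, and this gives \eqref{eq:S}. The counterexample realizes this case by a construction which squares both the diameter of a graph and the norm of its Green function.

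Several tools are borrowed. We use Peller's factorization of divided differences \cite{Pe} to work with the supremum norm of the multiplier, and the Crouzeix--Palencia theorem \cite{CP} to control exponential weights. The scales are summed by a Calder\'on--Zygmund decomposition adapted to the semigroup \cite{DM,BK,HM}, with a logarithmic loss as in \cite{Ca,Se}. The usual $L^2$ estimate for the smoothed bad part needs more decay than we have. Instead, we show that its long-range portion is small in $L^p$ and absorb it into the weak-type norm that is being estimated.

\subsection*{Organization and notation}
Section~\ref{s:cz} reduces the multiplier bounds to four conditions on the semigroup and to estimates at a single scale. The conditions are verified in Section~\ref{s:heat}, and the single-scale estimates are proved in Section~\ref{s:single}. Section~\ref{s:optimal} contains the counterexamples.

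We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the fixed parameters and the constants in the hypotheses, and $A\sim B$ if $A\lesssim B\lesssim A$. For $1\le p<2$ we always put $\theta:=\frac1p-\frac12$.

\section{Calder\'on--Zygmund theory without pointwise bounds}\label{s:cz}

Assume \eqref{eq:doubling}. Let $H\ge0$ be self-adjoint with heat kernel $k_t$, and let $\alpha,\gamma>0$. For $j\in\Z$, put
\[
r_j:=2^{j/\alpha},\qquad K_j:=e^{-2^jH},\qquad\Delta_j:=K_j-K_{j+1}.
\]
For $R\ge0$, let $P_{j,R}$ be the operator with kernel $|k_{2^j}(x,y)|\one_{\{\rho(x,y)\ge Rr_j\}}$.

\begin{theorem}\label{thm:cz}
Let $1\le p<2$. Assume that, for some $c>0$ and uniformly in $j$ and $R$,
\begin{align}
\|P_{j,0}\,v(\cdot,r_j)^\theta\|_{p\to2}&\lesssim1,\label{eq:A1}\\
\|P_{j,R}\|_{p\to p}&\lesssim(1+R)^{-\gamma},\label{eq:A2}\\
\big\|\sup\nolimits_jP_{j,R}|f|\big\|_{p'}&\lesssim(1+R)^{-c}\|f\|_{p'},\label{eq:A3}\\
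\big\|\textstyle\sum_j\Delta_jf_j\big\|_p&\lesssim\big(\textstyle\sum_j\|f_j\|_p^p\big)^{1/p}\quad\text{for finite sums}.\label{eq:A4}
\end{align}
Then $\|F(H)\|_{L^p\to L^{p,\infty}}\lesssim\fm_s(F)$ for every $s>S_\gamma(D\theta)$.
\end{theorem}

We shall use \eqref{eq:A3} in the dual form
\begin{equation}\label{eq:A3dual}
\Big\|\sum_jP_{j,R}|f_j|\Big\|_p\lesssim(1+R)^{-c}\Big\|\sum_j|f_j|\Big\|_p .
\end{equation}
Fix $S_\gamma(D\theta)<s_1<s$ and an integer $l>2s_1+2$. Theorem~\ref{thm:single} below, applied to $K_k$, the metric $\rho/r_k$, and $\varphi(x)=m(-\log x)$, gives the two key inequalities
\begin{equation}\label{eq:key}
\begin{split}
\|m(2^kH)\|_{p\to p}&\lesssim\|m\|_{C^{s_1}},\\
\|\one_Ym(2^kH)\one_Z\|_{p\to p}&\lesssim\|m\|_{C^l}\,\big(\rho(Y,Z)/r_k\big)^{-\gamma_0/2}
\end{split}
\end{equation}
for $m\in C_c^\infty((1/4,4))$, $k\in\Z$, and Borel sets $Y,Z$.

Let $\tau\ge2$. We first consider a finite sum
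\begin{equation}\label{eq:T}
T=\sum_km_k(2^kH),\qquad m_k\in C_c^\infty((1/4,4)),\qquad\|m_k\|_{C^u}\le\tau^u\quad(0\le u\le l).
\end{equation}
Then $\|T\|_{2\to2}\lesssim1$. Let $\cn$ be the weak-type $(p,p)$ norm of $T$ on $L^p\cap L^2$. It is finite by \eqref{eq:key}, and our goal is
\begin{equation}\label{eq:goal}
\cn\lesssim\tau^{s_1}\log\tau .
\end{equation}

Let $f\in L^p\cap L^2$ and $\lambda>0$, and let $\cm$ be the uncentered maximal operator. The open set $\Omega:=\{\cm(|f|^p)>\lambda^p\}$ satisfies $\mu(\Omega)\lesssim\lambda^{-p}\|f\|_p^p$, so we may assume $\Omega\ne X$. Define
\[
\Omega_j:=\{r_j\le\rho(\cdot,\Omega^c)<r_{j+1}\},\qquad
\Omega_j^*:=\{r_j/2\le\rho(\cdot,\Omega^c)<2r_{j+1}\}.
\]
The sets $\Omega_j$ partition $\Omega$, and the sets $\Omega_j^*\subset\Omega$ have bounded overlap. Put $g:=\one_{\Omega^c}f$ and $b_j:=\one_{\Omega_j}f$. Since $|g|\le\lambda$ almost everywhere, $\|g\|_2^2\le\lambda^{2-p}\|f\|_p^p$.

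All sums over $j$ below are first taken over a finite set. The bounds do not depend on that set, and we pass to the limit in $L^2$ at the end. We have
\begin{equation}\label{eq:split}
T\Big(g+\sum_jb_j\Big)=Tg+Th+w,\qquad h:=\sum_jK_jb_j,\quad w:=\sum_jT(1-K_j)b_j .
\end{equation}

\subsection{Analysis of the smoothed part}
Let $K_j'$ have the kernel $k_{2^j}\one_{\{\rho<R_0r_j\}}$, and put $h':=\sum_jK_j'b_j$ and $h'':=h-h'$. By \eqref{eq:A3dual} we can fix $R_0\ge1$, depending only on the hypotheses, such that
\begin{equation}\label{eq:hsmall}
\|h''\|_p\le\tfrac16\|f\|_p .
\end{equation}

To bound $h'$, choose a maximal $r_j/2$-separated subset $\{x_Q\}$ of each $\Omega_j$, and partition $\Omega_j$ into Borel sets $Q\subset B(x_Q,r_j/2)$. For fixed $j$ the balls $B_Q:=B(x_Q,r_j/4)$ are disjoint and lie in $\Omega_j^*$. Hence the family of all $B_Q$ has bounded overlap. The ball $B(x_Q,r_{j+1})$ meets $\Omega^c$, so $\|\one_Qf\|_p\lesssim\lambda\mu(B_Q)^{1/p}$. By \eqref{eq:A1}, the function $K_j'\one_Qf$ has $L^2$ norm $\lesssim\lambda\mu(B_Q)^{1/2}$. It is supported in $B(x_Q,(R_0+1)r_j)$. Therefore, for $u\in L^2$,
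\[
|\langle u,h'\rangle|\lesssim\lambda\sum_Q\int_{B_Q}\cm(|u|^2)^{1/2}\,d\mu
\lesssim\lambda\int_\Omega\cm(|u|^2)^{1/2}\,d\mu\lesssim\lambda\,\mu(\Omega)^{1/2}\|u\|_2 ,
\]
where the last step is Kolmogorov's inequality. Consequently,
\begin{equation}\label{eq:good}
\|g+h'\|_2^2\lesssim\lambda^{2-p}\|f\|_p^p .
\end{equation}

\subsection{Analysis of the part with cancellation}
We write $w=\sum_{i\in\Z}w_i$, where
\[
w_i:=\sum_k\Delta_ku_{k,i},\quad u_{k,i}:=n_{k,i}(2^kH)\,b_{k+i},\quad
n_{k,i}(x):=\frac{m_k(x)(1-e^{-2^ix})}{e^{-x}-e^{-2x}} .
\]
Note that $\|n_{k,i}\|_{C^u}\lesssim\min\{1,2^i\}\tau^u$ for $0\le u\le l$. Since $\sum_j\|b_j\|_p^p\le\|f\|_p^p$, \eqref{eq:A4} and \eqref{eq:key} give
\begin{equation}\label{eq:w1}
\|w_i\|_p\lesssim\min\{1,2^i\}\,\tau^{s_1}\|f\|_p .
\end{equation}

For $i\ge1$ we need a second bound. Split $u_{k,i}=u'_{k,i}+u''_{k,i}$, where $u'_{k,i}$ is the restriction to $\Omega^*_{k+i}$. The distance from $\Omega_j$ to the complement of $\Omega_j^*$ is at least $r_j/2$. So \eqref{eq:A4} and the second bound in \eqref{eq:key} give
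\[
\Big\|\sum_k\Delta_ku''_{k,i}\Big\|_p\lesssim\tau^l\,2^{-i\gamma_0/(2\alpha)}\|f\|_p .
\]
The distance from $\Omega_j^*$ to $\Omega^c$ is also at least $r_j/2$. With $R_i:=2^{(i-1)/\alpha-1}$, this implies $|\Delta_ku'_{k,i}|\le(P_{k,R_i}+P_{k+1,R_i})|u'_{k,i}|$ on $\Omega^c$. By \eqref{eq:A3dual}, bounded overlap, and \eqref{eq:key},
\[
\Big\|\one_{\Omega^c}\sum_k\Delta_ku'_{k,i}\Big\|_p\lesssim2^{-ic/\alpha}\Big(\sum_k\|u_{k,i}\|_p^p\Big)^{1/p}\lesssim2^{-ic/\alpha}\tau^{s_1}\|f\|_p .
\]
Thus $\|\one_{\Omega^c}w_i\|_p\lesssim\tau^l2^{-c'i}\|f\|_p$ for some $c'>0$. We use this for $i>(l/c')\log_2\tau$ and \eqref{eq:w1} for the other $i$, and obtain
\begin{equation}\label{eq:w}
\|\one_{\Omega^c}w\|_p\lesssim\tau^{s_1}\log\tau\,\|f\|_p .
\end{equation}

\subsection{Conclusion}
By \eqref{eq:hsmall} and the definition of $\cn$,
\[
\mu\{|Th''|>\lambda/3\}\le(\cn/2)^p\lambda^{-p}\|f\|_p^p .
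\]
We apply Chebyshev's inequality to $T(g+h')$ and $\one_{\Omega^c}w$. Then \eqref{eq:split}, \eqref{eq:good}, and \eqref{eq:w} yield
\[
\lambda^p\mu\{|Tf|>\lambda\}\le\big((\cn/2)^p+C(\tau^{s_1}\log\tau)^p\big)\|f\|_p^p .
\]
Taking the supremum over $f$ and $\lambda$ and using $\cn<\infty$ proves \eqref{eq:goal}.

Now let $\fm_s(F)=1$. The projection onto $\ker H$ is the strong limit of $K_j$ as $j\to\infty$, so it is bounded on $L^p$ by \eqref{eq:A2}. Hence we may assume $F(0)=0$. Apply a Littlewood--Paley decomposition to $\psi F(2^{-k}\cdot)$, and multiply it by a cutoff in $C_c^\infty((1/4,4))$ which equals one on $[1/2,2]$. This gives
\[
\psi F(2^{-k}\cdot)=C\sum_{\nu\ge1}2^{-\nu s}m_{k,\nu},
\]
where $m_{k,\nu}$ satisfies the conditions in \eqref{eq:T} with $\tau=2^\nu$. By \eqref{eq:goal}, the operator $\sum_{|k|\le N}\psi(2^kH)F(H)$ is therefore a sum of operators with weak-type norms $\lesssim\nu2^{-\nu(s-s_1)}$. These decay geometrically, so they can be summed in $L^{p,\infty}$, also when $p=1$. Letting $N\to\infty$ strongly in $L^2$ proves Theorem~\ref{thm:cz}, given \eqref{eq:key}.\qed

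\section{Heat kernel estimates}\label{s:heat}

We now verify \eqref{eq:A1}--\eqref{eq:A4} in the three settings of the introduction. Whenever they hold for an open interval of exponents $p<2$, the strong bounds \eqref{eq:strong} follow from Theorem~\ref{thm:cz} by Marcinkiewicz interpolation with $L^2$, continuity of $S_\gamma$, and duality.

\subsection{Doubling spaces}

\begin{proof}[Proof of the bounds in Theorem~\ref{thm:general}]
The kernel $|k_t|$ is symmetric, so Schur's test gives \eqref{eq:A2} for every $p\in[1,\infty]$. For $p=1$, \eqref{eq:A1} is the first bound in \eqref{eq:hk}. Interpolation with change of weight, using $\|P_{j,0}\|_{2\to2}\lesssim1$, gives it for $1<p<2$. Estimate \eqref{eq:A4} follows from the triangle inequality for $p=1$, from the spectral theorem for $p=2$, and by interpolation in between.

For $p=1$, \eqref{eq:A3} is the second bound in \eqref{eq:hk}. Under the domination hypothesis, $f\mapsto\sup_jP_{j,0}|f|$ is bounded on $L^2$ by Stein's maximal theorem \cite{St}. Interpolation with $L^\infty$ then gives \eqref{eq:A3} for $1<p<2$, with $c=2\theta\gamma$.
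\end{proof}

\subsection{Nonlocal Schr\"odinger operators}
Let $H$ be as in \eqref{eq:H}. The semigroup $e^{-tH}$ preserves positivity and decreases when $V$ increases. We need two further known facts.

\begin{itemize}
\item[(F1)] $e^{-tH}$ is a contraction on $L^p$ if $|\frac1p-\frac12|\le\frac12\sqrt{1-\beta}$ \cite{LS}. By Stein interpolation, it is a bounded analytic semigroup on $L^p$ if this inequality is strict.
\item[(F2)] If a positive contraction semigroup $T_t$ on $L^q$, $1<q<\infty$, is bounded analytic, then $f\mapsto\sup_t|T_tf|$ is bounded on $L^q$, and the negative generator has a bounded $H^\infty$ calculus on a sector of angle less than $\pi/2$ \cite{LX}.
\end{itemize}

The next lemma combines the arguments of Nash, Meyer, and Davies; compare \cite{CKS}.

\begin{lemma}\label{lem:trunc}
Let $1\le p<2$ and $\theta\le\frac12\sqrt{1-\beta}$. Then $e^{-tH}$ has an integral kernel, and
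\begin{equation}\label{eq:nash}
\|e^{-tH}\|_{p\to2}\lesssim t^{-d\theta/\alpha}.
\end{equation}
For each $\ell>0$ there is a self-adjoint operator $H_\ell$ such that $0\le e^{-tH_\ell}\le e^{-tH}$ in the sense of kernels and, for $0<t\le\ell^\alpha$,
\begin{equation}\label{eq:trunc}
\|e^{-tH}-e^{-tH_\ell}\|_{p\to p}\le\Lambda t\ell^{-\alpha},\qquad
\|\one_Ye^{-tH_\ell}\one_Z\|_{2\to2}\lesssim e^{-\dist(Y,Z)/\ell}.
\end{equation}
The constants depend only on $d,\alpha,\Lambda,\beta,p$.
\end{lemma}

\begin{proof}
Put $a=\alpha/(d\theta)$. The Gagliardo--Nirenberg inequality and \eqref{eq:J} give $\|u\|_2^{2+a}\lesssim\|u\|_p^a\,\ce(u)$. Also $H\ge(1-\beta)L$. If $f\in L^2$ and $\|f\|_p=1$, then by (F1) the function $y(t)=\|e^{-tH}f\|_2^2$ satisfies $y'\le-cy^{1+a/2}$. This proves \eqref{eq:nash}. In particular, $e^{-tL}$ has a bounded kernel. So does $e^{-tH}$ when $V$ is bounded below, and the kernel in the general case is a monotone limit.

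Let $J_\ell u(x):=\int_{|x-y|\ge\ell}u(y)J(x,dy)$. This operator preserves positivity and has norm at most $\Lambda\ell^{-\alpha}$ on every $L^q$. The operator $H_\ell:=H+J_\ell$ has the form
\[
\mathfrak h(u,u)=\frac12\iint_{|x-y|<\ell}|u(x)-u(y)|^2J(x,dy)\,dx+\int(J_\ell1+V)|u|^2 ,
\]
so its semigroup preserves positivity. Duhamel's formula gives $e^{-tH_\ell}\le e^{-tH}$, hence $H_\ell\ge0$, and then the first bound in \eqref{eq:trunc}.

Let $\omega$ be bounded, real, and $1/\ell$-Lipschitz. By \eqref{eq:J}, $\int_{|x-y|<\ell}|x-y|^2J(x,dy)\lesssim\ell^{2-\alpha}$. Thus $e^{\pm\omega}$ preserve the form domain, and for real $u$,
\begin{align*}
\mathfrak h(e^\omega u,e^{-\omega}u)&=\mathfrak h(u,u)-\iint_{|x-y|<\ell}\big(\cosh(\omega(x)-\omega(y))-1\big)u(x)u(y)J(x,dy)\,dx\\
&\ge-C\ell^{-\alpha}\|u\|_2^2 .
\end{align*}
Gronwall's lemma gives $\|e^\omega e^{-tH_\ell}e^{-\omega}\|_{2\to2}\le e^{Ct\ell^{-\alpha}}$. The second bound in \eqref{eq:trunc} follows with $\omega=\min\{\dist(\cdot,Z),\dist(Y,Z)\}/\ell$.
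\end{proof}

\begin{proposition}\label{prop:tail}
If $L\in\cl_\alpha$, then the kernel $p_t$ of $e^{-tL}$ satisfies \eqref{eq:hk} for every $0<\gamma<\alpha$.
\end{proposition}

\begin{proof}
The first bound is \eqref{eq:nash} with $p=1$. Since \eqref{eq:J} is invariant under scaling, it suffices to prove the second bound for $t=1$.

Let $R\ge2$, and let $f\ge0$ be supported in a ball $B(x,1)$ with $\|f\|_1=1$. For $i\ge0$ put
\[
u_i=e^{-2^{-i}L}f,\quad B_i=B\big(x,\tfrac R2(1+2^{-i/(4\alpha)})\big),\quad
a_i=\int_{B_i^c}u_i,\quad\ell_i=R^{\gamma/\alpha}2^{-i/(2\alpha)}.
\]
Then $u_{i-1}=e^{-2^{-i}L}u_i$ and $\|u_i\|_2\lesssim2^{id/(2\alpha)}$. Moreover, $a_i\to0$ by strong continuity in $L^1$. The part $\one_{B_i^c}u_i$ contributes at most $a_i$ to $a_{i-1}$. For the part $\one_{B_i}u_i$ we use \eqref{eq:trunc} with $\ell=\ell_i$ and the Cauchy--Schwarz inequality on annuli of width $R\ge\ell_i$. This gives
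\[
a_{i-1}\le a_i+\Lambda2^{-i/2}R^{-\gamma}+CR^{d/2}2^{id/(2\alpha)}\exp\big(-cR^{1-\gamma/\alpha}2^{i/(4\alpha)}\big).
\]
Summing over $i\ge1$ yields $a_0\lesssim R^{-\gamma}$. As $f$ and $x$ are arbitrary, $\int_{|z-y|\ge R+1}p_1(z,y)\,dz\lesssim R^{-\gamma}$ for almost every $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(a)}]
By continuity of $S_\gamma$ in $\gamma$, it suffices to prove the bounds with $S_\gamma$ in place of $S_\alpha$, for each $\gamma<\alpha$. If $V\ge0$, then $0\le k_t\le p_t$, and Theorem~\ref{thm:general} applies.

In general, let $0<\theta<\frac12\sqrt{1-\beta}$. Condition \eqref{eq:A1} is \eqref{eq:nash}. For \eqref{eq:A2} we may assume $j=0$ by scaling, and $R\ge1$ by (F1). Put $\ell=R^{\gamma/\alpha}$. Interpolating the second bound in \eqref{eq:trunc} with (F1) at a smaller exponent gives
\[
\|\one_Ye^{-H_\ell}\one_Z\|_{p\to p}\lesssim e^{-c\dist(Y,Z)/\ell}.
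\]
We apply Schur's test to a grid of cubes of side $\ell$. Since the kernel of $e^{-H_\ell}$ is nonnegative, its part in $\{|x-y|\ge R\}$ has $L^p$ operator norm $\lesssim e^{-c'R/\ell}\lesssim R^{-\gamma}$. Together with the first bound in \eqref{eq:trunc}, this proves \eqref{eq:A2}.

For \eqref{eq:A3}, choose $\vartheta\in(\beta,1)$ with $\theta<\frac12\sqrt{1-\beta/\vartheta}$. Let $\tilde k_t$ be the heat kernel of $\tilde H:=L-V_-/\vartheta$. Trotter's formula and H\"older's inequality give
\[
\langle\one_Y,e^{-t(L-V_-)}\one_Z\rangle\le\langle\one_Y,e^{-t\tilde H}\one_Z\rangle^\vartheta\,\langle\one_Y,e^{-tL}\one_Z\rangle^{1-\vartheta}
\]
for bounded $V_-$, and then for general $V_-$ by monotone convergence. Shrinking $Y$ and $Z$ to points, we get $k_t\le\tilde k_t^\vartheta p_t^{1-\vartheta}$ almost everywhere. If $P^L_{j,R}$ denotes the operator $P_{j,R}$ for $V=0$, it follows that
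\[
\sup_jP_{j,R}|f|\le\Big(\sup_je^{-2^j\tilde H}|f|\Big)^\vartheta\Big(\sup_jP^L_{j,R}|f|\Big)^{1-\vartheta}.
\]
We bound the first factor in $L^{p'}$ by (F1) and (F2). For the second we use \eqref{eq:A3} for $L$, which was verified in the proof of Theorem~\ref{thm:general}. This proves \eqref{eq:A3} for $H$.

Finally, the finite sums $\sum_j\pm(e^{-2^jz}-e^{-2^{j+1}z})$ are uniformly bounded in each sector of angle less than $\pi/2$. By (F2) and Khintchine's inequality, $\|(\sum_j|\Delta_jf|^2)^{1/2}\|_{p'}\lesssim\|f\|_{p'}$. Since $p'>2$, this implies the dual form of \eqref{eq:A4}.
\end{proof}

\begin{remark}\label{rem:hardy}
Let $\alpha<d$ and $H=(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$, with $\kappa>0$ subcritical or critical. As recalled in \cite[Section~3]{M26}, there is $\delta\in(0,(d-\alpha)/2]$ such that, with $r=t^{1/\alpha}$ and $w_r(x)=\max\{1,r/|x|\}^\delta$,
\[
k_t(x,y)\sim w_r(x)w_r(y)\,r^{-d}(1+|x-y|/r)^{-d-\alpha}.
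\]
For $d/(d-\delta)<u<q<d/\delta$, H\"older's inequality on dyadic annuli gives
\[
\sup_jP_{j,R}|f|(x)\lesssim(1+R)^{-\alpha}\big(\cm(|f|^u)(x)^{1/u}+|x|^{-d/q}\|f\|_q\big).
\]
The two terms correspond to $r_j\le|x|$ and $r_j>|x|$. By Marcinkiewicz interpolation, \eqref{eq:A2} and \eqref{eq:A3} hold with $\gamma=c=\alpha$ for $d/(d-\delta)<p<2$. Condition \eqref{eq:A1} follows from \cite[Proposition~3.2]{M26} by duality and scaling, and \eqref{eq:A4} from \cite[Theorem~1.1]{M26} by Khintchine's inequality.

So \eqref{eq:strong} holds for $s>S_\alpha(d|\frac1p-\frac12|)$ in the whole range $d/(d-\delta)<p<d/\delta$. At critical coupling, $d|\frac1p-\frac12|<\alpha/2$, and one derivative suffices in every dimension. For weak coupling, large $d$, and $p$ far from $2$, the exponent in \cite{M26}, which exploits the pointwise decay, is smaller than ours.
\end{remark}

\subsection{A metric built from the semigroup}

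\begin{proof}[Proof of Theorem~\ref{thm:return}]
By the Cauchy--Schwarz inequality, $p_t\le\Theta(t)$. The formula $\Theta(t+2u)=\langle p_u(x,\cdot),e^{-tH}p_u(x,\cdot)\rangle$ shows that $\Theta$ is nonincreasing and convex. Hence, by \eqref{eq:Theta},
\[
\Theta(T)-\Theta(T+t)\le\frac{2t}T\,\Theta(T/2)\lesssim\frac tT\,\Theta(T).
\]
Consider the normalized diffusion distances (compare \cite{CL})
\[
d_j(x,y)^2:=\frac{\|p_{2^{j-1}}(x,\cdot)-p_{2^{j-1}}(y,\cdot)\|_2^2}{\Theta(2^j)}=2-\frac{2p_{2^j}(x,y)}{\Theta(2^j)} .
\]
They satisfy
\[
\int p_t(x,y)\,d_j(x,y)^2\,d\mu(y)=2-\frac{2\Theta(2^j+t)}{\Theta(2^j)}\lesssim\min\{1,2^{-j}t\}.
\]
Fix $\alpha>2$ and put $\rho:=(\sum_{j\in\Z}2^{2j/\alpha}d_j^2)^{1/2}$. This function obeys the triangle inequality, and summing over $j$ gives
\begin{equation}\label{eq:moment}
\int p_t(x,y)\,\rho(x,y)^2\,d\mu(y)\lesssim t^{2/\alpha}.
\end{equation}

If $\rho(x,y)<2^{j/\alpha}$, then $d_j(x,y)<1$, that is, $p_{2^j}(x,y)>\Theta(2^j)/2$. Thus $v(x,2^{j/\alpha})\le2/\Theta(2^j)$. Conversely, by \eqref{eq:moment}, a ball $B(x,Ct^{1/\alpha})$ carries at least half of the mass of $p_t(x,\cdot)$, so its volume is at least $1/(2\Theta(t))$. Therefore
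\[
v(x,r)\sim1/\Theta(r^\alpha).
\]
So \eqref{eq:doubling} holds with $D=\alpha n/2$, and \eqref{eq:hk} holds with $\gamma=2$.

The function $\rho$ may be infinite or vanish off the diagonal. The sets $\{\rho(x,\cdot)<\infty\}$ have positive measure, so there are countably many of them. They are invariant by \eqref{eq:moment}, and we treat each one separately, with uniform constants. On such a set we identify points at distance zero. Balls are measurable with finite positive measure, so the resulting metric space is separable and its Borel sets are measurable. The kernels $p_t$ and the functions $e^{-tH}f$, $f\in L^2$, are $\rho$-continuous. The latter are dense in $L^2$, so passing to the Borel $\sigma$-algebra does not change $L^2$.

Thus Theorem~\ref{thm:general} applies, and it remains to take $\alpha$ close to $2$.
\end{proof}

\section{Estimates for compactly supported multipliers}\label{s:single}

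In this section we prove \eqref{eq:key}. Assume \eqref{eq:doubling}, and let $1\le p<2$ and $\sigma:=D\theta$. Let $K$ be a self-adjoint operator with kernel $k$, and let $P_R$ have the kernel $|k|\one_{\{\rho\ge R\}}$.

\begin{theorem}\label{thm:single}
Assume that
\begin{equation}\label{eq:B}
\|P_0\,v(\cdot,1)^\theta\|_{p\to2}\lesssim1,\qquad\|P_R\|_{p\to p}\lesssim(1+R)^{-\gamma}\quad(R\ge0).
\end{equation}
Let $I\subset(0,\infty)$ be a compact interval, $s>S_\gamma(\sigma)$, and $l>2s+2$ an integer. Then, for smooth $\varphi$ supported in $I$ and Borel sets $Y,Z$,
\begin{equation}\label{eq:single}
\|\varphi(K)\|_{p\to p}\lesssim\|\varphi\|_{C^s},\qquad
\|\one_Y\varphi(K)\one_Z\|_{p\to p}\lesssim\|\varphi\|_{C^l}\,\rho(Y,Z)^{-\gamma_0/2}.
\end{equation}
\end{theorem}

By symmetry and interpolation, the second bound in \eqref{eq:B} also holds on $L^2$. Since $\min\{1,\rho/R\}=R^{-1}\int_0^R\one_{\{\rho\ge u\}}\,du$, the operator with kernel $|k|\min\{1,\rho/R\}$ has norm
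\begin{equation}\label{eq:first}
\lesssim R^{-\gamma_0}\log(1+R)\quad\text{on }L^p\text{ and on }L^2,\qquad R\ge1 .
\end{equation}

Choose $\vartheta\in(0,1)$ close to $1$ and a large odd integer $n$ such that
\[
s':=S_\gamma(\sigma'/\vartheta)<s,\qquad\text{where }\sigma':=\sigma+1/n .
\]
We shall expand functions of $K^n$ rather than $K$, because this provides a smoothing factor at a small cost (Lemma~\ref{lem:crouzeix}). Let $\tau$ be large and put $R:=\tau^{1/(\vartheta\gamma_0)}\ge\tau$. Let $K_{<\ell}$ have the kernel $k\one_{\{\rho<\ell\}}$, and set
\[
N:=K_{<R},\qquad A:=N^n,\qquad E_\ell:=(K_{<\ell})^n-(K_{<\ell/2})^n,\quad\ell\in\{2R,4R,8R,\dots\}.
\]
Then $K^n=A+E$ with $E:=\sum_\ell E_\ell$.

We measure locality at the scale $\ell$ by
\[
\|T\|_{[\ell]}:=\sup\big\{\|e^\omega Te^{-\omega}\|_{2\to2}:\ \omega\text{ bounded, real, and }1/\ell\text{-Lipschitz}\big\}.
\]
This norm is submultiplicative and nonincreasing in $\ell$, and
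\[
\|\one_YT\one_Z\|_{2\to2}\le e^{-\rho(Y,Z)/\ell}\|T\|_{[\ell]}.
\]
Conjugation by $e^\omega$ changes a kernel supported in $\{\rho<\ell\}$ by a factor of at most $e$. Telescoping the difference of the $n$-th powers therefore gives
\begin{equation}\label{eq:E}
\|E_\ell\|_{p\to p}+\|E_\ell\|_{[\ell]}\lesssim\ell^{-\gamma}.
\end{equation}

\begin{lemma}\label{lem:loc}
For $\ell\ge R$, we have $\|TN\|_{p\to p}\lesssim\ell^\sigma\|T\|_{[\ell]}$.
\end{lemma}

\begin{proof}
Take a maximal $\ell$-separated set $\{x_i\}$ and a partition of $X$ into Borel sets $X_i\subset B(x_i,\ell)$. Put $\rho_{ij}=\rho(x_i,x_j)$. For $y\in X_j$ we have $\mu(X_i)\lesssim(\ell+\rho_{ij})^Dv(y,1)$. The function $N\one_{X_j}f$ is supported in $B(x_j,2\ell)$. By H\"older's inequality and \eqref{eq:B},
\begin{align*}
\|\one_{X_i}TN\one_{X_j}f\|_p&\lesssim\mu(X_i)^\theta\,e^{-\rho_{ij}/\ell}\,\|T\|_{[\ell]}\,\|v(\cdot,1)^{-\theta}\one_{X_j}f\|_p\\
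&\lesssim\ell^\sigma(1+\rho_{ij}/\ell)^\sigma e^{-\rho_{ij}/\ell}\,\|T\|_{[\ell]}\,\|\one_{X_j}f\|_p .
\end{align*}
By \eqref{eq:doubling}, the matrix $(1+\rho_{ij}/\ell)^\sigma e^{-\rho_{ij}/\ell}$ has bounded row and column sums, so Schur's test applies.
\end{proof}

Call an entire function $h$ \emph{admissible} if $|h(z)|\le e^{\tau|\im z|}$ for all $z\in\C$.

\begin{lemma}\label{lem:crouzeix}
If $\tau$ is large enough and $h$ is admissible, then $\|h(A)\|_{[R]}\lesssim1$, and $h(A)=h(0)+GN$ for an operator $G$ with $\|G\|_{[R]}\lesssim R^{1/n}$.
\end{lemma}

\begin{proof}
Put $G=g(N)$, where $g(z)=(h(z^n)-h(0))/z$. Let $\omega$ be bounded, real, and $1/R$-Lipschitz, and put $N_\omega=e^\omega Ne^{-\omega}$. By \eqref{eq:first},
\[
\|N_\omega-N\|_{2\to2}\lesssim R^{-\gamma_0}\log R=o(1/\tau).
\]
As $N$ is self-adjoint, the numerical range of $N_\omega$ lies within $o(1/\tau)$ of a fixed bounded real interval. For large $\tau$ and $z$ in this range, we thus have $|\im z^n|\le1/\tau$. On the strip $|\im\zeta|\le1/\tau$ we have $|h|\le e$, and $|h'|\le e^2\tau$ by Cauchy's estimate. Hence $|h(z^n)|\le e$ and
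\[
|g(z)|\lesssim|z|^{-1}\min\{1,\tau|z|^n\}\le\tau^{1/n}\le R^{1/n}.
\]
By \cite{CP}, for every bounded Hilbert space operator $T$ and entire function $f$, the norm of $f(T)$ is at most $1+\sqrt2$ times the supremum of $|f|$ on the numerical range of $T$. We apply this to $e^\omega h(A)e^{-\omega}=h(N_\omega^n)$ and $e^\omega Ge^{-\omega}=g(N_\omega)$.
\end{proof}

For a finite sequence $a=(a_1,\dots,a_m)$ of numbers $a_i\ge1$, define a cost $c(a)\ge1$ recursively by $c(\emptyset):=1$ and
\begin{equation}\label{eq:cost}
c(a):=\min\big\{a_i,\ c(a_1,\dots,a_{i-1})+c(a_{i+1},\dots,a_m)\big\},
\end{equation}
where $i$ is the first index at which $a$ is maximal.

\begin{lemma}\label{lem:word}
Let $h_0,\dots,h_m$ be admissible, let $\ell_i=R^{a_i}\in\{2R,4R,\dots\}$, and put
\[
W=h_0(A)E_{\ell_1}h_1(A)\cdots E_{\ell_m}h_m(A).
\]
Then $\|W\|_{p\to p}\le C_1^{2m+1}R^{\sigma'c(a)}\prod_i\ell_i^{-\gamma}$, with $C_1$ independent of $W$ and $\tau$.
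\end{lemma}

\begin{proof}
Let $\ell_*=\max\{R,\ell_1,\dots,\ell_m\}$. We first show
\begin{equation}\label{eq:whole}
\|W\|_{p\to p}\le C_1^{m+1}\ell_*^{\sigma'}\prod_i\ell_i^{-\gamma}.
\end{equation}
For $m=0$ this follows from Lemmas~\ref{lem:loc} and~\ref{lem:crouzeix}. For $m\ge1$ write $W=W'E_{\ell_m}h_m(A)$, so that
\[
W=h_m(0)\,W'E_{\ell_m}+(W'E_{\ell_m}G)N .
\]
The first term is bounded by induction and \eqref{eq:E}. For the second, submultiplicativity gives $\|W'E_{\ell_m}G\|_{[\ell_*]}\le C^{m+1}R^{1/n}\prod_i\ell_i^{-\gamma}$, with $C$ independent of $C_1$, and we apply Lemma~\ref{lem:loc}. This proves \eqref{eq:whole} if $C_1$ is large.

The lemma now follows by a second induction on $m$. The case $m=0$ and the first alternative in \eqref{eq:cost} are covered by \eqref{eq:whole}. For the second alternative, write $W=W_1E_{\ell_i}W_2$ and multiply the $L^p$ bounds for the three factors.
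\end{proof}

The next lemma is where the function $S_\gamma$ appears.

\begin{lemma}\label{lem:tree}
For $\nu\ge0$, $g\ge1$, and every sequence $a$ as above,
\[
\nu\,c(a)-\sum_{i=1}^m(ga_i-1)\le\max_{k\in\N_0}2^k(1+\nu-kg)-1 .
\]
\end{lemma}

\begin{proof}
Define $\Phi$ on $[1,\infty)$ by $\Phi(2^k)=gk2^k-2^k+1$ for $k\in\N_0$ and linear interpolation. Its slope on $[2^k,2^{k+1}]$ is $g(k+2)-1$, so $\Phi$ is increasing and convex, with $\Phi(1)=0$. Checking at the nodes shows that
\[
\Phi(c)=2\Phi(c/2)+gc-1,\qquad c\ge2 .
\]

We claim that $\Phi(c(a))\le\sum_i(ga_i-1)$, and argue by induction on $m$. The case $m=0$ is clear. Let $c=c(a)$, and let $c_1,c_2$ be the two costs on the right side of \eqref{eq:cost}. Then $c\le a_i$ and $c\le c_1+c_2$. If $c\le2$, then
\[
\Phi(c)=(2g-1)(c-1)\le gc-1\le ga_i-1,
\]
and all other terms of the sum are nonnegative. If $c>2$, monotonicity and convexity give
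\[
\Phi(c)=2\Phi(c/2)+gc-1\le\Phi(c_1)+\Phi(c_2)+ga_i-1,
\]
and the induction hypothesis applies. This proves the claim.

Finally, the piecewise linear function $\nu c-\Phi(c)$ tends to $-\infty$, so it is maximal at a node $c=2^k$. Its value there is $2^k(1+\nu-kg)-1$.
\end{proof}

We take $\nu=\sigma'/(\vartheta\gamma_0)$ and $g=\gamma/\gamma_0$. Then $R^{\sigma'}=\tau^\nu$ and $\ell_i^{-\vartheta\gamma}=\tau^{-ga_i}$. So the last two lemmas give
\begin{equation}\label{eq:word}
\tau^m\|W\|_{p\to p}\le C_1^{2m+1}\tau^{s'}\prod_i\ell_i^{-(1-\vartheta)\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
{\bf Step 1: Band-limited functions.} Let $f(x)=\int e^{itx}\,d\xi(t)$, where $\xi$ is a finite complex measure on $(0,\tau]$. We claim that
\begin{equation}\label{eq:band}
\|f(K^n)\|_{p\to p}\lesssim\tau^{s'}\|f\|_{L^\infty(\R)} .
\end{equation}
We start from the Dyson series
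\[
e^{it(A+E)}=\sum_{m\ge0}i^m\int_{t_0+\dots+t_m=t,\ t_j\ge0}e^{it_0A}Ee^{it_1A}\cdots Ee^{it_mA},
\]
in which the integral is taken with respect to any $m$ of the variables. Following \cite{Pe}, we insert $1=\sum_{q=0}^mt_q/t$. In the $q$-th term we use the variables $t_j$, $j\ne q$, denote their sum by $u$, and integrate in $t$ against $\xi$ first. The result is
\begin{equation}\label{eq:peller}
f(K^n)=\sum_{m\ge0}i^m\sum_{q=0}^m\int_{u\le\tau}e^{it_0A}E\cdots Ef_u(A)E\cdots Ee^{it_mA}\prod_{j\ne q}dt_j ,
\end{equation}
where $f_u(A)$ stands in the $q$-th position and
\[
f_u(x)=\int(1-u/t)_+\,e^{i(t-u)x}\,d\xi(t).
\]
Now $(1-u/t)_+=1-\min\{1,u/t\}$. The function $\min\{1,1/|t|\}$ belongs to $H^1(\R)$, so it is the Fourier transform of an integrable function. By scaling, $\|f_u\|_\infty\le C\|f\|_\infty$ uniformly in $u$. As $f_u$ has exponential type at most $\tau$, the Phragm\'en--Lindel\"of theorem shows that $f_u/(C\|f\|_\infty)$ is admissible. The functions $e^{it_jx}$ are admissible as well.

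The domain of integration in \eqref{eq:peller} has volume $\tau^m/m!$. Expanding each $E$ and using \eqref{eq:word}, we obtain
\[
\|f(K^n)\|_{p\to p}\lesssim\tau^{s'}\|f\|_\infty\sum_{m\ge0}\frac{m+1}{m!}\,C_1^{2m+1}\Big(\sum_\ell\ell^{-(1-\vartheta)\gamma}\Big)^m\lesssim\tau^{s'}\|f\|_\infty .
\]
This proves \eqref{eq:band} for large $\tau$, and hence for all $\tau\ge1$. The same proof works for measures on $[-\tau,0)$. In particular,
\begin{equation}\label{eq:group}
\|e^{itK^n}\|_{p\to p}\lesssim(1+|t|)^{s'},\qquad t\in\R .
\end{equation}

\medskip\noindent
{\bf Step 2: Smooth functions.} Since $n$ is odd, $\varphi(K)=f(K^n)$ with $f(x)=\varphi(x^{1/n})$. The H\"older norms of $f$ and $\varphi$ are comparable, because $I$ stays away from $0$. Decompose $\hat f$ smoothly into a piece supported in $[-2,2]$ and pieces supported in $\pm[2^{j-1},2^{j+1}]$, $j\ge1$. The first piece is handled by \eqref{eq:group}. The inverse Fourier transforms of the others have supremum norm $\lesssim2^{-js}\|\varphi\|_{C^s}$. As $s'<s$, summing \eqref{eq:band} proves the first bound in \eqref{eq:single}.

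\medskip\noindent
{\bf Step 3: Off-diagonal decay.} By Step~2 we may assume $\delta:=\rho(Y,Z)\ge1$. With $\omega=\min\{1,\rho(\cdot,Z)/\delta\}$ we have $\one_Y\varphi(K)\one_Z=\one_Y[\omega,\varphi(K)]\one_Z$. By \eqref{eq:first}, $\|[\omega,K^n]\|_{p\to p}\lesssim\delta^{-\gamma_0/2}$. Duhamel's formula and \eqref{eq:group} then give
\[
\|[\omega,e^{itK^n}]\|_{p\to p}\lesssim(1+|t|)^{2s+1}\delta^{-\gamma_0/2}.
\]
Integrating against $|\hat f(t)|\lesssim(1+|t|)^{-l}\|\varphi\|_{C^l}$ proves the second bound in \eqref{eq:single}.
\end{proof}

\section{Optimality}\label{s:optimal}

For a symmetric matrix indexed by a subset of $\Z^d$, let
\[
\|A\|_{(\gamma)}:=\sup_a\sum_b|A_{ab}|(1+|a-b|)^\gamma .
\]
We first derive the optimality statements from the following proposition, and then prove it.

\begin{proposition}\label{prop:matrix}
Let $d\in\N$ and $\gamma>0$. There is a symmetric matrix $A$ on $\Z^d$ with nonnegative entries and $\|A\|_{(\gamma)}<\infty$ such that, for every $1\le p<2$,
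\[
\limsup_{\eta\downarrow0}\frac{\log\|(A-i\eta)^{-1}\|_{\ell^p\to\ell^p}}{\log(1/\eta)}\ge1+S_\gamma(d\theta).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(b)}]
Take $A$ from Proposition~\ref{prop:matrix} with $\gamma=\alpha$. We shall realize a shift of $A$ as the restriction of some $L\in\cl_\alpha$ to an invariant subspace.

Let $L_0=(-\Delta)^{\alpha/2}$ and $Q_a=a+[0,1)^d$. Fix a real $\zeta\in C_c^\infty((0,1)^d)$ with $\int\zeta=0$ and $\|\zeta\|_2=1$, and define $Uc=\sum_ac_a\zeta(\cdot-a)$. Then $\|Uc\|_p=\|\zeta\|_p\|c\|_{\ell^p}$. With the projection $\Pi=UU^*$, put
\[
G:=UAU^*-\Pi L_0-L_0\Pi+\Pi L_0\Pi,\qquad\text{so that}\qquad(L_0+G)U=UA .
\]
We have $|L_0\zeta(x)|\lesssim(1+|x|)^{-d-\alpha}$ and $\int L_0\zeta=0$. Hence $G$ has a real symmetric kernel with $\int G(x,y)\,dy=0$ and
\[
|G(x,y)|\le M_{ab}:=C\big(A_{ab}+(1+|a-b|)^{-d-\alpha}\big),\qquad x\in Q_a,\ y\in Q_b .
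\]
Increase the diagonal entries $M_{aa}$ so that all rows have the same sum $\lambda_0>\|A\|_{(\gamma)}$. Put $M(x,y)=M_{ab}$ on $Q_a\times Q_b$, and denote the operator with this kernel by $M$ as well. Since $\int\zeta=0$, we have $MU=0$.

Let $c_{d,\alpha}|x-y|^{-d-\alpha}$ be the jump kernel of $L_0$, and define
\[
J(x,dy):=\big(c_{d,\alpha}|x-y|^{-d-\alpha}+M(x,y)-G(x,y)\big)\,dy .
\]
We have $0\le M(x,y)-G(x,y)\le2M(x,y)$ and $\int_{|x-y|\ge r}M(x,y)\,dy\lesssim\min\{1,r^{-\alpha}\}$. So \eqref{eq:J} holds. The associated operator is $L=L_0+\lambda_0-M+G$, and therefore
\[
LU=U(\lambda_0+A).
\]

Let $\chi\in C_c^\infty((0,\infty))$ equal one on the spectrum of $\lambda_0+A$, and put $F_\eta(\lambda)=\chi(\lambda)/(\lambda-\lambda_0-i\eta)$ for $0<\eta<1$. Then
\[
F_\eta(L)U=U(A-i\eta)^{-1},\qquad\fm_s(F_\eta)\lesssim\eta^{-1-s}.
\]
By Proposition~\ref{prop:matrix}, \eqref{eq:strong} for some $1<p<2$ forces $s\ge S_\alpha(d\theta)$. The case $p>2$ follows by duality. If \eqref{eq:weak} holds, then by interpolation \eqref{eq:strong} holds with the same $s$ for all $1<p<2$. Letting $p\downarrow1$ gives $s\ge S_\alpha(d/2)$.
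\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{thm:general}]
Take $X=\Z^D$, $\alpha=\gamma$, and $H=\lambda_0-A$, where $\lambda_0=\|A\|_{(\gamma)}+1$. The semigroup $e^{-tH}$ is sub-Markovian. Its power series shows that $\|e^{-tH}\|_{(\gamma)}\le e^{-t}$, and that its off-diagonal part has $\|\cdot\|_{(\gamma)}$-norm $\lesssim t$. These two bounds imply \eqref{eq:hk}. We conclude as above, with $F_\eta(\lambda)=\chi(\lambda)/(\lambda_0-\lambda-i\eta)$ and $\chi=1$ on the spectrum of $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Put $\sigma=d\theta$ and $\mathbf e=(1,0,\dots,0)$. By a \emph{tree of size $R$} we mean a tree with positive edge weights, vertex set $Y\subset\{0,\dots,R-1\}^d$, and root $0$. We identify it with its weighted adjacency matrix $A$ and write
\[
u(\eta):=(A-i\eta)^{-1}\delta_0 .
\]
A tree is bipartite, so the spectral measure of $\delta_0$ is even. Hence the value of $u(\eta)$ at the root is $i\,m(\eta)$, where $0<m(\eta)\le1/\eta$.

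\medskip\noindent
{\bf Step 1: The initial tree.} For $n\ge1$ we define levels $Y_0,\dots,Y_{2n}$ and numbers $b_1,\dots,b_{2n-1}$. Floors are taken componentwise.

If $\gamma<1$, let $Y_l=2^l\mathbf e+\{0,\dots,2^l-1\}^d$, and let $\lfloor x/2\rfloor$ be the parent of $x$. Edges from $Y_l$ to $Y_{l+1}$ have length $\lesssim2^l$. Put $b_l=4^{-\gamma\lfloor l/2\rfloor}$ and $R=2\cdot4^n$.

If $\gamma\ge1$ and $2^j\le l+1<2^{j+1}$, let $Y_l$ consist of the distinct points
\[
\big(l+1,\lfloor(l+1)2^{-j}y\rfloor\big),\qquad\text{with labels }y\in\{0,\dots,2^j-1\}^{d-1}.
\]
The parent of the point with label $y$ is the point of $Y_{l-1}$ with label $\lfloor y/2\rfloor$ if $l+1=2^j$, and with label $y$ otherwise. All edges have length $\lesssim1$, and $|Y_l|\sim(l+1)^{d-1}$. Put $b_l=1$ and $R=2n+1$.

In both cases, put $b_0=n^{-1/2}$ and translate the tree by $-\mathbf e$. All vertices in $Y_l$ have the same number $q_l\le2^d$ of children, and we give the edges to these children the weight $b_l/\sqrt{q_l}$. The result is a tree of size $R$ with $\|A\|_{(\gamma)}\lesssim1$, uniformly in $n$.

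\medskip\noindent
{\bf Step 2: Its Green function.} The span of the vectors $e_l=|Y_l|^{-1/2}\one_{Y_l}$ is invariant. On it, $A$ is the Jacobi matrix with zero diagonal and off-diagonal entries $b_0,\dots,b_{2n-1}$. Since $b_1=1$ and $b_{2j}=b_{2j+1}$ for $1\le j<n$, the unit vector
\[
\xi=2^{-1/2}\Big(e_0+n^{-1/2}\sum_{j=1}^n(-1)^je_{2j}\Big)
\]
satisfies $A\xi=0$. From $\|e_l\|_p=|Y_l|^\theta$ we get $\|\xi\|_p\gtrsim R^\sigma(\log R)^{-1/2}$. Indeed, for $\gamma<1$ the last level suffices, and for $\gamma\ge1$ the levels $l\ge n$ contribute $\sim n^{\theta+(d-1)\theta}$.

To bound the other eigenvalues, let $T$ be the Jacobi matrix with row and column $0$ removed. The odd rows of $Tz=f$ read
\[
b_{2j}z_{2j}+b_{2j+1}z_{2j+2}=f_{2j+1},\qquad z_0:=0 .
\]
So $|z_{2j+2}|\le|z_{2j}|+|f_{2j+1}|/b_{2n-1}$. The block of $T$ that maps even to odd indices therefore has an inverse of norm at most $n/b_{2n-1}$. The other block is its transpose, so $\|T^{-1}\|\le n/b_{2n-1}$. By interlacing, $0$ is a simple eigenvalue of the full Jacobi matrix, and all other eigenvalues have modulus at least
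\[
b_{2n-1}/n\gtrsim R^{-\gamma_0}/\log R .
\]
Since $\delta_0=e_0$, it follows that
\[
u(\eta)=\frac{i}{\sqrt2\,\eta}\,\xi+w,\qquad\|w\|_p\le R^\sigma\|w\|_2\lesssim R^{\sigma+\gamma_0}\log R .
\]
Put $\eta_R:=R^{-\gamma_0}(\log R)^{-2}$ and fix $k\in\N_0$. For large $n$ the first term dominates, and
\begin{equation}\label{eq:seed}
\|u(\eta)\|_p\ge R^{\sigma+\gamma_0},\qquad\eta_R\le\eta\le2^k\eta_R .
\end{equation}

\medskip\noindent
{\bf Step 3: Squaring a tree.} Let $(Y,A)$ be any tree of size $N$. For each $y\in Y$, add a copy of the tree translated by $N(y+\mathbf e)$, and join its root to $y$ by an edge of weight $\varepsilon=N^{-2\gamma}$. The copies are disjoint from each other and from $Y$, so we get a tree $A^+$ of size $2N^2$. Every vertex gains at most one edge, and its length is $\lesssim N^2$. Hence $\|A^+\|_{(\gamma)}\le\|A\|_{(\gamma)}+C$.

Let $z$ be the restriction of $u^+(\eta)=(A^+-i\eta)^{-1}\delta_0$ to $Y$. On the copy attached to $y$, the function $u^+(\eta)$ equals $-\varepsilon z(y)u(\eta)$. Inserting this into the equations on $Y$ gives
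\[
\big(A-i\eta-i\varepsilon^2m(\eta)\big)z=\delta_0 .
\]
Thus $z=u(\eta')$ with $\eta'=\eta+\varepsilon^2m(\eta)$. If $\varepsilon\le\eta$, we conclude that
\begin{equation}\label{eq:square}
\|u^+(\eta)\|_p\ge N^{-2\gamma}\,\|u(\eta)\|_p\,\|u(\eta')\|_p,\qquad\eta\le\eta'\le2\eta .
\end{equation}

\medskip\noindent
{\bf Step 4: Iteration.} Square the initial tree $j\le k$ times, and let $u_j$ be the resulting Green function. This tree has size $\sim R^{2^j}$ and bounded $\|\cdot\|_{(\gamma)}$-norm, with constants depending on $k$ but not on $n$. All weights $\varepsilon$ that occur satisfy $\varepsilon\le R^{-2\gamma}\le\eta_R$ for large $n$. By \eqref{eq:seed}, \eqref{eq:square}, and induction on $j$,
\[
\|u_j(\eta)\|_p\gtrsim_kR^{2^j(\sigma+\gamma_0-j\gamma)},\qquad\eta_R\le\eta\le2^{k-j}\eta_R .
\]
For $j=k$ this gives
\[
\liminf_{n\to\infty}\frac{\log\|u_k(\eta_R)\|_p}{\log(1/\eta_R)}\ge2^k\Big(1+\frac{\sigma-k\gamma}{\gamma_0}\Big).
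\]
For every $\sigma\le d/2$, the maximum in \eqref{eq:S} is attained at some $k\le(1+d/2)/\gamma$. Place disjoint translates of the trees for all these $k$ and all $n$ in $\Z^d$. Their direct sum, extended by zero, has the required properties.
\end{proof}

\end{document}
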